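# Output-Sensitive Good-for-MDP Automata for Stochastic LTL Planning

Claude

*Autonomous unpublished manuscript*

## Abstract

Planning in a Markov decision process (MDP) with an LTL goal $\varphi$ is usually carried out on the product with a good-for-MDP (GFM) automaton. Weinhuber et al. recently gave a procedure that shrinks such automata, with no bound on the distance from the optimum, and a single-exponential construction for goals $\mathsf{GF}\psi$ with $\psi$ co-safety. We give a translation for all of LTL whose output size and running time are bounded in terms of smallest automata for the given goal. Up to a factor $2^{O(|\varphi|)}$, its output is optimal for every recurrence property and at most quadratic in the optimum for every property of Rabin index one. For every formula, it is within the same factor of the smallest layered representation. Unless $\mathrm{EXP}=\mathrm{NEXP}$, no output-sensitive translation achieves a linear bound for persistence properties, or a polynomial bound for Streett index one.

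## 1 Introduction

The standard way to solve an MDP with an LTL goal is to translate the goal into an automaton and solve a reachability problem on the product. The automaton need not be deterministic. It is enough that the agent can resolve its choices without losing probability, that is, that it is *good for MDPs* (Sickert et al. 2016; Hahn et al. 2020). Such automata are doubly exponential in the worst case, but many goals have much smaller ones.

Weinhuber et al. (2025) address this in two ways. Their main result (Theorem 4) reduces a given GFM automaton to a probabilistic automaton that still yields optimal strategies. The input automaton must be built first, and the output is not compared with the smallest possible one. Their Theorem 5 avoids the large intermediate automaton for one syntactic fragment: $\mathsf{GF}\psi$, with $\psi$ co-safety, has a GFM automaton with $2^{O(|\psi|)}$ states.

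One would like a single translation that finds a small automaton whenever one exists. We determine for which levels of the parity hierarchy this is possible. Write $\mathrm{gfm}(\varphi)$ for the size of the smallest automaton suitable for planning, with both nondeterministic and random transitions allowed. Write $\mathrm{res}(\varphi)$ for the number of residual languages, and $\mathrm{lay}(\varphi)$ for the size of the smallest layered representation. Our translation produces $2^{O(|\varphi|)}m$ states in time $2^{O(|\varphi|)}m^{O(1)}$, with $m$ as follows.

| Language of $\varphi$ | $m$ | Limit |
|---|---|---|
| recurrence | $\mathrm{res}(\varphi)$ | $\mathrm{gfm}(\varphi)\ge\mathrm{res}(\varphi)-2$ |
| Rabin index one | $\mathrm{res}(\varphi)\cdot\mathrm{gfm}(\varphi)$ | $m=\mathrm{gfm}(\varphi)$ would imply $\mathrm{EXP}=\mathrm{NEXP}$ |
| arbitrary | $\mathrm{lay}(\varphi)$ | $m=\mathrm{gfm}(\varphi)^{O(1)}$ would imply $\mathrm{EXP}=\mathrm{NEXP}$ |

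The classes are semantic, and the algorithm is not told which one applies. The theorem on $\mathsf{GF}\psi$ is a special case of the first row with $m=1$.

## 2 Preliminaries

**MDPs and LTL.** MDPs are finite, and their state-action pairs are labelled by letters of $\Sigma=2^{AP}$, where $AP$ is the set of propositions of $\varphi$. Strategies have finite memory and may randomise. We write $L$ for the language of $\varphi$, and $\mathsf{Psem}(\mathcal M,\varphi)$ for the maximal probability of a trace in $L$. A deterministic strategy attains it (Baier and Katoen 2008).

**Parity classes.** A deterministic parity automaton (DPA) has priorities on its transitions and accepts if the least priority seen infinitely often is even. A language is a *recurrence* property if it has a DPA with priorities $\{2,3\}$, which is a deterministic Büchi automaton. It is a *persistence* property for $\{1,2\}$, has *Rabin index one* for $\{1,2,3\}$, and has *Streett index one* for $\{2,3,4\}$. The last two classes consist of the intersections, respectively the unions, of a recurrence and a persistence property.

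**Graphs.** A *graph* is a finite directed multigraph with edges labelled by $\Sigma$. A strongly connected graph is required to have an edge. Morphisms preserve endpoints and letters. A graph $G$ lies *over* $Y$ if a morphism $G\to Y$ is fixed, and morphisms between graphs over $Y$ must commute with the fixed ones.

The image in $Y$ of a path is its *$Y$-label*. Let $\mathrm{Path}_Y(G)$ be the set of $Y$-labels of nonempty finite paths, and write $G\preceq_Y H$ for $\mathrm{Path}_Y(G)\subseteq\mathrm{Path}_Y(H)$. For strongly connected $E$ over strongly connected $G$, we say that $E$ *covers* $G$ if every edge leaving the image of a vertex $x$ lifts to an edge leaving $x$.

**Residuals and signs.** The *residual graph* $R$ has the $\mathrm{res}(\varphi)$ languages $u^{-1}L$ as vertices, with edges $S\xrightarrow{\sigma}\sigma^{-1}S$. In a graph over $R$, an infinite path is *positive* if its word belongs to the residual of its first vertex, and *negative* otherwise. Morphisms and passing to suffixes preserve this sign.

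An infinite path in a strongly connected graph is *generic* if it contains every finite path. Random walks are almost surely generic.

**Lemma 1.** *All generic paths of a strongly connected graph over $R$ have the same sign.*

We call this the sign of the graph. A cover maps generic paths to generic paths, so it has the sign of the graph it covers.

**Lemma 2.** *Let $G,H$ lie over $Y$, with $G$ strongly connected.*

1. *If $H$ is deterministic and $G\preceq_Y H$, then for each vertex $g$ of $G$, some vertex of $H$ reads all $Y$-labels that $g$ reads. Moreover, $G$ has a cover with unique lifts that lies over $H$.*
2. *$G\preceq_Y H$ is decidable in polynomial time if $H$ is deterministic or backward deterministic with respect to $Y$-labels.*

**Layerings.** A *layering* of $L$ is a chain of deterministic graphs $P_d\to\dots\to P_1\to R$, with $P_1$ complete and mapping onto $R$, that has the following property. An infinite path of $P_x$, no suffix of which lifts to $P_{x+1}$, is positive exactly when $x$ is even. Here $P_{d+1}$ is empty. This is the structure behind the layered automata of Casares, Löding and Walukiewicz (2026).

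Let $\mathrm{lay}(\varphi)$ be the least total number of vertices in a layering. A DPA with $n$ reachable states and priorities in $\{1,\dots,d\}$ gives a layering with at most $dn$ vertices: let $P_x$ keep the transitions of priority at least $x$.

## 3 Stochastic Planning Problem

**Mixed automata.** A *mixed automaton* $\mathcal A$ has a finite state set $Q$, an initial state, and a nonempty finite set of *choices* for each state and letter. A choice is a distribution on $Q\times\{0,1\}$, and outcomes $(q,1)$ are accepting transitions.

In the product $\mathcal M\otimes\mathcal A$, the agent selects an action and a choice for its letter. The next MDP state and the outcome are then drawn independently. Let $\mathsf{Psyn}(\mathcal M,\mathcal A)$ be the maximal probability of taking infinitely many accepting transitions.

**Good automata.** We call $\mathcal A$ *good for $\varphi$* if, for every MDP $\mathcal M$,

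- $\mathsf{Psyn}(\mathcal M,\mathcal A)=\mathsf{Psem}(\mathcal M,\varphi)$, and
- every optimal strategy on the product satisfies $\varphi$ with probability $\mathsf{Psem}(\mathcal M,\varphi)$.

A GFM Büchi automaton for $L$ is good and uses no randomness. Goodness is also the guarantee that Weinhuber et al. state for their reduced automata, which are mixed automata with a fixed number of choices per letter. We let $\mathrm{gfm}(\varphi)$ be the least number of states of a good automaton. Our bounds therefore also compare with the best output their reduction could give on any input automaton.

## 4 Output-Sensitive State Reduction

The translation has four steps. We build a tableau and the residual graph, decompose the language into components of alternating sign, replace certain negative components by a cheap test, and assemble the automaton. The saving comes from never determinising those negative components.

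### Step 1: Tableau and Residuals

The *type* of a word is the set of subformulas of $\varphi$ that it satisfies. The tableau $T$ has the $N\le2^{|\varphi|}$ types as vertices, and an edge $\mathrm{type}(\sigma w)\xrightarrow{\sigma}\mathrm{type}(w)$ for all $\sigma,w$. It is backward deterministic.

Treat $\mathsf F$ and $\mathsf G$ as abbreviations. An infinite path is *fair* if, for each subformula $\psi\,\mathsf U\,\chi$, it infinitely often visits a type that contains $\chi$ or omits $\psi\,\mathsf U\,\chi$. Each word labels exactly one fair path, namely the sequence of types of its suffixes, and $T$ is computable in time $2^{O(|\varphi|)}$ (Baier and Katoen 2008, Chapter 5). Residuals correspond to sets of types, so the subset construction computes $R$ in time $2^{O(|\varphi|)}\mathrm{res}(\varphi)$.

For $Y$ over $R$, let $Y\times T$ be the product synchronised on letters. Call $(y,t)$ positive if $t$ belongs to the residual of $y$, and negative otherwise. Edges preserve this sign. A *component* of $Y\times T$ is a strongly connected component (SCC) that contains a fair path. Its generic paths are fair, so its sign as a graph is the sign of its vertices.

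**Lemma 3.** *Every infinite path of $Y$ has a suffix that lifts to a component of the same sign. Every strongly connected $G$ over $Y$ satisfies $G\preceq_Y K$ for a component $K$ with the sign of $G$.*

### Step 2: The Component Forest

**Lemma 4.** *Let $Y$ be deterministic and let $K$ be a component of $Y\times T$. There is a strongly connected deterministic graph $\det(K)$ over $Y$, with the same sign and the same finite $Y$-labels as $K$, such that*

- *distinct vertices read distinct sets of $Y$-labels, and*
- *for some $z\in\mathrm{Path}_Y(K)$, all paths labelled $z$ end in the same vertex.*

*It is computable in time polynomial in the sizes of $K$ and $\det(K)$.*

We build a forest whose nodes are strongly connected deterministic graphs. The roots are the SCCs of $R$ that have an edge. The sign of a root $Y$ is that of any component $K$ with $Y\preceq_Y K$, so Lemmas 2 and 3 let us compute it.

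At a node $Y$, consider the components of $Y\times T$ whose sign is opposite to that of $Y$. *Select* one from each $\preceq_Y$-maximal equivalence class. A selected component $J$ is *pure* if it has no positive infinite path, that is, if $J\times T$ has no positive component. Only negative components can be pure. The children of $Y$ are the graphs $\det(J)$ for the selected $J$ that are not pure.

Let $\tau$ be the total number of vertices in all nodes.

**Lemma 5.** *The forest is finite, $\tau\le\mathrm{lay}(\varphi)$, and $\mathrm{res}(\varphi)\le\mathrm{gfm}(\varphi)+2$. Moreover:*

1. *If $L$ is a recurrence property, then every node is a root, so $\tau\le\mathrm{res}(\varphi)$.*
2. *If $L$ has Rabin index one, then positive nodes have no children and $\tau\le\mathrm{res}(\varphi)\,(1+N\,\mathrm{gfm}(\varphi))$.*

### Step 3: Windows

Inside a positive node $Y$, the automaton has to verify that the input keeps leaving every pure component. Following all paths of these components would need a subset construction. We instead follow one guessed tableau path and one threshold.

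Let $Z$ be the disjoint union of the graphs $J\times T$ over the pure components $J$ of $Y$. A vertex $(y,t,p)$ of $Z$ lies above the vertex $(y,p)$ of $Y\times T$, and likewise for edges. Give the SCCs of $Z$, including those without edges, distinct integer *ranks* such that no edge increases the rank.

For a path $f_1f_2\cdots$ through positive vertices of $Y\times T$, put $\theta_0=\infty$ and

$$\theta_i=\max\{\mathrm{rank}(b): a\to b\text{ is an edge of }Z\text{ above }f_i,\ \mathrm{rank}(a)\le\theta_{i-1}\}.$$

We call $f_1\cdots f_n$ a *window* if $n$ is the first index at which this set is empty.

**Lemma 6.** *The $Y$-label of a window does not belong to $\mathrm{Path}_Y(J)$ for any pure $J$. Every positive infinite path of $Y$ starts with the $Y$-label of a window.*

There may be very many ranks in total, but at a given vertex $(y,p)$ the threshold takes at most $N$ finite values.

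### Step 4: The Automaton

The automaton $\mathcal A_\varphi$ has a rejecting sink and a *waiting* state for each residual. It starts in the waiting state $L$. Each positive node $Y$ contributes a block with three kinds of states:

- *idle* states $y$, one for each vertex of $Y$;
- *window* states $(y,p,\theta)$, where $(y,p)$ is positive and $\theta$ is the rank of a vertex above it;
- *track* states, which are the vertices of the children of $Y$.

Every state of the block lies over a vertex $y$ of $Y$. If $y$ has no edge for the current letter, the automaton moves to the sink. Otherwise let $e\colon y\to y'$ be that edge. The choices are as follows.

- A window state may move to the idle state $y'$. It may also pick an edge $(y,p)\to(y',p')$ over $e$ and update $\theta$ as in Step 3. If this completes the window, it moves to a uniformly random track state over $y'$. If there is no such track state, it takes an accepting transition to the idle state $y'$.
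- An idle state may move to the idle state $y'$, or behave as $(y,p,\infty)$ for any positive $(y,p)$.
- A track state follows its edge over $e$ if it has one. Otherwise it takes an accepting transition to the idle state $y'$.

A waiting state $S$ may follow $R$, or behave as any idle state with residual $S$. No other transitions are accepting.

**Theorem 1.** *$\mathcal A_\varphi$ is good for $\varphi$ and has at most $\mathrm{res}(\varphi)+1+(N^2+1)\tau$ states. If positive nodes have no children, it is a GFM Büchi automaton with language $L$.*

By Lemmas 2 and 4, the construction takes time polynomial in $2^{|\varphi|}$, $\mathrm{res}(\varphi)$ and $\tau$. Since $\mathrm{res}(\varphi)\le\mathrm{lay}(\varphi)$, Theorem 1 and Lemma 5 give our main result.

**Theorem 2.** *For every LTL formula $\varphi$, the translation computes a good automaton with $2^{O(|\varphi|)}m$ states in time $2^{O(|\varphi|)}m^{O(1)}$. One may take*

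1. *$m=\mathrm{res}(\varphi)\le\mathrm{gfm}(\varphi)+2$ if $L$ is a recurrence property;*
2. *$m=\mathrm{res}(\varphi)\,\mathrm{gfm}(\varphi)=O(\mathrm{gfm}(\varphi)^2)$ if $L$ has Rabin index one;*
3. *$m=\mathrm{lay}(\varphi)$ in all cases.*

*In cases 1 and 2, the output is an ordinary GFM Büchi automaton for $L$.*

**Summary.** Solving $\mathcal M\otimes\mathcal A_\varphi$ gives an optimal strategy in time polynomial in $|\mathcal M|$, $2^{|\varphi|}$ and $m$. Every family of goals of Rabin index one that has single-exponential good automata is translated in single-exponential time. A family of recurrence goals has such automata if, and only if, it has single-exponentially many residuals. In particular, every prefix-independent recurrence goal, whatever its syntax, has a GFM automaton with at most $4^{|\varphi|}+3$ states. This includes $\mathsf{GF}\psi$ for co-safety $\psi$.

## 5 Limits of State Reduction

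It is natural to ask whether case 1, or at least case 2, of Theorem 2 extends to all of LTL. Call a translation *output-sensitive* on a class of formulas if it computes good automata for them in time $2^{|\varphi|^{O(1)}}\mathrm{gfm}(\varphi)^{O(1)}$.

**Theorem 3.** *Assume $\mathrm{EXP}\ne\mathrm{NEXP}$.*

1. *No translation is output-sensitive on the formulas of Streett index one.*
2. *No output-sensitive translation for persistence properties always produces at most $2^{|\varphi|^{O(1)}}\mathrm{gfm}(\varphi)$ states.*

The reason is that a disjunction lets one part of an automaton ignore the inputs that another part already accepts. Using this freedom well amounts to finding a small separator of two languages.

Each level of the parity hierarchy is contained in the recurrence properties, lies between persistence and Rabin index one, or contains Streett index one. Under the stated assumption, Theorems 2 and 3 therefore decide at every level whether a linear guarantee and whether a polynomial guarantee can be achieved.

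## 6 Conclusion

Small automata for stochastic planning can be built directly from the goal, with a guarantee relative to the optimum, for all goals of Rabin index one. For that class we rule out a linear guarantee but do not determine whether the quadratic one is best possible. Our results are theoretical, and we have not evaluated the construction experimentally.

## References

- Abu Radi, B.; Kupferman, O. 2022. Minimization and canonization of GFG transition-based automata. *LMCS* 18(3).
- Baier, C.; Katoen, J.-P. 2008. *Principles of Model Checking*. MIT Press.
- Barto, L.; Kozik, M. 2022. Combinatorial gap theorem and reductions between promise CSPs. *SODA*. arXiv:2107.09423.
- Brzozowski, J. 1962. Canonical regular expressions and minimal state graphs for definite events. *Mathematical Theory of Automata*.
- Cai, J.; Frongillo, R. 2021. Computational complexity of problems for deterministic presentations of sofic shifts. arXiv:2112.03484.
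- Casares, A.; Löding, C.; Walukiewicz, I. 2026. Layered automata: A canonical model for automata over infinite words. arXiv:2601.15940.
- Fischer, R. 1975. Sofic systems and graphs. *Monatshefte für Mathematik* 80.
- Hahn, E. M.; Perez, M.; Schewe, S.; Somenzi, F.; Trivedi, A.; Wojtczak, D. 2020. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. *TACAS*.
- Kupferman, O.; Vardi, M. Y. 2001. Weak alternating automata are not that weak. *ACM TOCL* 2(3).
- Lidell, D.; Piterman, N. 2026. New translations from LTL with past to LDBA and DPA. arXiv:2610.15479.
- Papadimitriou, C. 1994. *Computational Complexity*. Addison-Wesley.
- Pitt, L.; Warmuth, M. 1993. The minimum consistent DFA problem cannot be approximated within any polynomial. *JACM* 40(1).
- Schewe, S.; Tang, Q.; Zhanabekova, T. On good-for-MDPs automata. arXiv:2202.07629.
- Sickert, S.; Esparza, J.; Jaax, S.; Křetínský, J. 2016. Limit-deterministic Büchi automata for linear temporal logic. *CAV*.
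- Varacca, D.; Völzer, H. 2006. Temporal logics and model checking for fairly correct systems. *LICS*.
- Weinhuber, C.; De Giacomo, G.; Li, Y.; Schewe, S.; Tang, Q. 2025. Good-for-MDP state reduction for stochastic LTL planning. arXiv:2511.09073.
- Zielonka, W. 1998. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *TCS* 200.

## A Related Work

The closest work is that of Weinhuber et al. (2025), whose reduction rests on the minimisation of good-for-games co-Büchi automata by Abu Radi and Kupferman (2022). Our proofs do not depend on their theorems. Schewe, Tang and Zhanabekova prove exponential succinctness gaps for GFM automata, and we use their idea of retrying a fixed finite path inside an end-component. Translations such as those of Sickert et al. (2016) and Lidell and Piterman (2026) are asymptotically optimal in the worst case, whereas our bounds concern each individual formula.

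Casares, Löding and Walukiewicz (2026) compute a minimal layered automaton in polynomial time from a given layered or deterministic automaton. Our forest follows the same alternating decomposition, which goes back to Zielonka (1998). We compute it from the formula, without a deterministic automaton as input, and leave its pure components undeterminised. This is what allows the comparison with $\mathrm{gfm}(\varphi)$.

Several tools are known, and we reprove them in the form we need. Lemma 1 reflects the agreement of topological and probabilistic largeness (Varacca and Völzer 2006). Lemmas 2 and 4 use Fischer's (1975) presentations of sofic shifts and Brzozowski's (1962) minimisation; see Cai and Frongillo (2021) for the algorithmic side. The ranks in Step 3 are in the spirit of Kupferman and Vardi (2001). Theorem 3 is related to the inapproximability of consistent DFAs (Pitt and Warmuth 1993), and the list argument in Lemma 9 is a simple case of the combinatorial gap theorem of Barto and Kozik (2022).

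## B Proofs of Lemmas 1–4

**Lemma 1.** Let $G$ be the graph, and let $G'$ be its product with a DPA for $L$, restricted to pairs with equal residuals. A path of $G$ lifts uniquely from each pair over its first vertex. It is positive exactly when the lift satisfies the parity condition.

Fix a vertex $x$. Treating the pairs over $x$ one after another, concatenate loops at $x$ into a single loop whose lift from each of these pairs enters a bottom SCC of $G'$ and traverses all its edges. A generic path contains this loop infinitely often. So the edges that any of its lifts visits infinitely often are exactly those of a bottom SCC.

Every bottom SCC contains a pair over $x$. Lifting one generic path from all these pairs shows that the least priorities of all bottom SCCs have the same parity. ∎

**Lemma 2.** For a $Y$-label $u$, let $H(u)$ be the set of endpoints of paths labelled $u$ in $H$. Among the labels of paths of $G$ ending in $g$, choose $u$ with $|H(u)|$ least. This set is nonempty.

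Any label read from $g$ extends to the label $v$ of a loop at $g$. Since $|H(uv)|\ge|H(u)|$ and $H$ is deterministic, every $h\in H(u)$ reads $v$. For the cover, take a bottom SCC reachable from $(g,h)$ in the product of $G$ and $H$ synchronised on $Y$-labels.

Conversely, the existence of such a pair $(g,h)$ implies $G\preceq_Y H$, by strong connectivity. Each pair can be tested by a search in the product. The backward deterministic case follows by reversing all edges. ∎

**Lemma 3.** The fair lift of a path runs through vertices with the sign of that path, and it eventually stays in a component. For the second claim, apply this to the image of a generic path of $G$. ∎

**Lemma 4.** The graph $K$ is backward deterministic with respect to $Y$-labels. Merge vertices that have the same incoming labels. This is DFA minimisation on the reversed graph, and it preserves backward determinism, strong connectivity and $\mathrm{Path}_Y(K)$.

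Let $z$ be the label of an edge. If two vertices read $z$, find a label $u$ that leads into exactly one of them, and replace $z$ by $uz$. The set of vertices reading $z$ shrinks but stays nonempty. In polynomial time we thus obtain a label $z$ that is read by a single vertex $s$.

Let $\det(K)$ be the subset construction, without the empty set, started from the set $U$ of endpoints of $z$. All its paths labelled $z$ end in $U$. For a vertex $p$, follow a path from $p$ to $s$ and then read $z$. By backward determinism, only $p$ reads the resulting label. Hence distinct subsets read distinct sets of labels, and every subset can reach $U$. Since $K$ is strongly connected, the finite labels are unchanged. Only vertices of $\det(K)$ are ever generated, which gives the time bound.

By Lemma 2, a generic path of $K$ has the $Y$-label of a path of $\det(K)$. This label contains $zv$ for every $v$ read from $U$, so the latter path is generic too. Thus the signs agree. ∎

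## C Proof of Lemma 5

Both bounds on $\tau$ rest on the following consequence of maximality.

**Lemma 7.** *Let $D$ be a child of $Y$, let $E$ cover $D$, and let $f\colon E\to E'$ be a morphism over $Y$, where $E'$ is strongly connected and has the sign of $D$. Then $\mathrm{Path}_Y(E')=\mathrm{Path}_Y(D)$, and vertices with the same image under $f$ lie over the same vertex of $D$.*

*Proof.* By Lemma 3, $D\preceq_Y E'\preceq_Y K$ for a component $K$ with the sign of $D$. Maximality gives equality.

Let $f(x)=f(x')$, with $x,x'$ over $d,d'$. Take a path of $E$ ending in $x$ whose $Y$-label $u$ contains the label $z$ of Lemma 4. Every path of $D$ labelled $u$ ends in $d$. If $d'$ reads $v$, then so does $x'$, and hence $uv\in\mathrm{Path}_Y(E')=\mathrm{Path}_Y(D)$. Thus $d$ reads $v$. By symmetry and Lemma 4, $d=d'$. ∎

**Comparison with a layering.** Fix a layering. Call a strongly connected subgraph of $P_x$ *tight* if one of its finite paths has no lift to $P_{x+1}$. A tight subgraph is positive exactly when $x$ is even.

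Let $G$ be strongly connected over $P_x$. Applying Lemma 2 for as long as possible gives a cover $E$ of $G$ over some $P_{x'}$, with $x'\ge x$ and $E\not\preceq_{P_{x'}}P_{x'+1}$. The image of $E$ is tight. Generic paths of $E$ contain a non-liftable label infinitely often, so this image has the sign of $E$, which is that of $G$. We call this *pushing $G$ down*.

We assign to each node $Y$ a level $\ell(Y)$ and a tight subgraph $H_Y\subseteq P_{\ell(Y)}$ that covers $Y$.

- For a root $Y$, take a bottom SCC of the part of $P_1$ over $Y$. It covers $Y$. Push it down and let $H_Y$ be the image.
- For a child $D$ of $Y$, we have $D\preceq_Y H_Y$. By Lemma 2, a cover of $D$ lies over $H_Y$. Push it down to a cover $E$ with image $H_D$. By Lemma 7 and determinism, $E\to D$ factors through $H_D$. So $H_D$ covers $D$ and lies over $H_Y$. The signs differ, so $\ell(D)>\ell(Y)$.

In particular, the forest is finite.

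Suppose the subgraphs of two distinct nodes share a vertex. The nodes then have the same level and the same root. So they are equal to, or descend from, distinct children $D,D'$ of some node $Y$, say with $\ell(D)\le\ell(D')$. The image of $H_{D'}$ in $P_{\ell(D)}$ meets $H_D$. Their union is strongly connected, tight and over $Y$, so it has the sign of $D$ and $D'$. Applying Lemma 7 twice gives $\mathrm{Path}_Y(D)=\mathrm{Path}_Y(D')$, contrary to the selection. The subgraphs are therefore disjoint, and $\tau\le\mathrm{lay}(\varphi)$.

**Shape of the forest.** For Rabin index one, use the layering of a DPA with priorities $\{1,2,3\}$. A child $\det(J)$ of a positive node would have level 3. A positive infinite path of $J$ would then give one of $\det(J)$, by Lemma 2, and hence one of $P_3$. This is impossible, so positive nodes have no children.

For a recurrence property we also have $P_1=P_2$, so no node has level 1. Negative roots then have level 3 and no children.

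**Comparison with a good automaton.** Let $\mathcal A$ be good for $\varphi$, with state set $Q$. Let $\mathcal U$ be the MDP with one state and one action for each letter. A strategy that accepts almost surely is optimal, so goodness gives:

$(*)$ *A strategy on $\mathcal U\otimes\mathcal A$ that accepts almost surely produces a trace in $L$ almost surely.*

Choose an ultimately periodic word $w_t$ of each type $t$. For a nonempty residual $S=u^{-1}L$ with $u\ne\varepsilon$, consider the Markov chain that emits $u$ and then $w_t$ for a uniformly random $t\in S$. Fix an almost surely accepting strategy, and a state $q_S$ that it reaches after $u$ with positive probability. The type is drawn independently of this state, so every $w_t$ with $t\in S$ can be accepted almost surely from $q_S$.

Suppose $q_S=q_{S'}$ and $t\in S\setminus S'$. In $\mathcal U\otimes\mathcal A$, imitate the chain and strategy for $S'$, but emit and accept $w_t$ if the prefix ends in $q_{S'}$. This contradicts $(*)$. So $S\mapsto q_S$ is injective, and $\mathrm{res}(\varphi)\le|Q|+2$.

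**Lemma 8.** *Let $G$ be strongly connected, let $g$ be a vertex, and let $u\neq\varepsilon$. Suppose that $u$ followed by the word of any generic path from $g$ is in $L$. Then $G$ has a cover $E$, whose vertices are pairs $(x,q)$ of a vertex of $G$ and a state of $\mathcal A$, with the following properties.*

1. *At $(x,q)$, each edge leaving $x$ is assigned a choice of $\mathcal A$. The lifts of that edge correspond to all outcomes of this choice.*
2. *$E$ contains an accepting transition.*
3. *An agent in $\mathcal U\otimes\mathcal A$ can reach $E$ with positive probability by emitting $u$ and a path from $g$. Any almost surely accepting continuation from there produces a trace in $L$ almost surely.*

*Proof.* Consider the chain that emits $u$ and then performs a random walk on $G$, with the edges of $G$ as its states. It satisfies $\varphi$ almost surely. Take a deterministic memoryless optimal strategy on its product with $\mathcal A$, and a reachable bottom SCC $B$ of the induced chain.

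The next edge is drawn independently of the automaton's outcome. So if $(e,q)\in B$, then $(e',q)\in B$ for all edges $e'$ with the same source as $e$. Replacing edges by their sources gives $E$ with properties 1 and 2. For property 3, imitate the chain and the strategy, switch to the continuation once in $B$, and apply $(*)$. ∎

Now let $L$ have Rabin index one. Every node other than a root is a positive child $D$ of a root $Y$. Apply Lemma 8 to $D$, with $u$ leading to the residual of $g$. Let $E'$ be the image of $E$ when vertices of $D$ are replaced by their residuals.

At each vertex of $E'$, let the agent pick uniformly among the letters and choices used at its preimages. The resulting path is almost surely generic in $E'$, and hence accepting. By property 3, $E'$ is positive. By Lemma 7, a residual and a state of $\mathcal A$ determine the vertex of $D$. So $D$ has at most $|Q|$ vertices over each residual.

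At most $N$ components of $Y\times T$ have a vertex over a given residual. Hence $\tau\le\mathrm{res}(\varphi)(1+N|Q|)$. ∎

## D Proof of Lemma 6

Suppose a pure $J$ has a path with the $Y$-label of the window $f_1\cdots f_n$. Pairing it with the types along the window gives a path of $Z$ above the window. By induction, its $i$-th edge belongs to the set defining $\theta_i$. So this set is nonempty for $i=n$, a contradiction.

Now let $f_1f_2\cdots$ be the fair lift of a positive path, and suppose that all $\theta_i$ are defined. They do not increase, so they eventually equal some $\theta$. From then on, each $f_i$ lies below an edge inside the SCC of rank $\theta$. This SCC therefore meets every fairness requirement in its last coordinate. It is a positive component of some $J\times T$, which contradicts the purity of $J$. ∎

## E Proof of Theorem 1

A positive node $Y$ contributes at most $(N^2+1)|Y|$ idle and window states, and a negative node contributes at most $|Y|$ track states. This gives the size bound. Goodness follows from the next two claims.

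**Under any strategy, almost every accepting path has its trace in $L$.** Let $G$ be a reachable bottom SCC of the induced chain that contains an accepting transition. It lies in the block of a positive node $Y$, and it contains a path that performs a whole window. The automaton keeps track of the true residual, so it suffices to show that $G$ is positive.

Otherwise, Lemma 3 gives $G\preceq_Y J$ for a selected component $J$. By Lemma 6, $J$ is not pure, so $D=\det(J)$ is a child of $Y$. Choose a vertex $g$ of $G$ at which a window is completed with positive probability, along an edge $e$ of $Y$. By Lemma 2, some vertex $d$ of $D$ reads every label that $g$ reads.

With positive probability, the completing choice selects the $e$-successor of $d$ as its track state. From the resulting vertex of $G$ the track never ends, so no accepting transition is reachable. This contradicts the strong connectivity of $G$.

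**Some strategy accepts with probability at least $\mathsf{Psem}(\mathcal M,\varphi)$.** Follow a deterministic optimal strategy for $\mathcal M$, and form the product of the induced chain with $R$. Then $\mathsf{Psem}(\mathcal M,\varphi)$ is the probability of reaching a positive bottom SCC. Keep the automaton waiting until such an SCC $G$ is reached.

Initially $G$ lies over a root $Y$. While $G\preceq_Y D$ for a child $D$, replace $G$ by its cover over $D$ from Lemma 2, and replace $Y$ by $D$. This process terminates. By Lemma 3, it cannot stop at a negative node.

The agent picks a vertex of the final cover over the current state of the chain and keeps it in memory. Lifts are unique, so this cover is again a strongly connected Markov chain, which we still call $G$. The automaton behaves as the corresponding idle state of $Y$, and it never moves to the sink.

By Lemma 6, some finite path $\pi$ of $G$ has the label of a window. Whenever the automaton is idle at the start of $\pi$, the agent attempts this window, and it returns to idle if the chain deviates from $\pi$. Almost surely some attempt succeeds. For each child $D$, the chain almost surely traverses a path with label outside $\mathrm{Path}_Y(D)$, so every track almost surely ends. Hence accepting transitions recur almost surely.

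**The case without track states.** Here no randomness is used. An accepting run stays in a positive node $Y$ and performs infinitely many windows. If its path in $Y$ were negative, Lemma 3 would put the labels of all late windows into $\mathrm{Path}_Y(J)$ for a selected $J$. All selected components are pure in this case, so this contradicts Lemma 6.

Conversely, the path in $R$ of a word in $L$ eventually stays in a root. If that root is negative, a suffix lifts to one of its children by Lemmas 3 and 2. In either case, a suffix is a positive path of a positive node. Applying Lemma 6 repeatedly yields an accepting run. ∎

## F Proof of Theorem 3

We reduce from Succinct 3SAT, which is NEXP-complete (Papadimitriou 1994, Chapter 20). An instance $I$ is a circuit that maps the index of a clause to its three literals.

Fix a constant $W\ge2$. Put $t_0=1$, $t_c=3(t_{c-1}+1)$ and $t=t_{W^2}$. An assignment to a set $X$ of variables is *legal* if it satisfies all clauses whose variables lie in $X$. We assume that every set of at most $t$ variables has a legal assignment. This can be checked in exponential time, and $I$ is unsatisfiable if it fails.

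**Tests.** A *symbol* is a list of $t$ variables, possibly with repetitions, together with a truth table. It denotes a Boolean function of these variables. With an additional marker $\triangleright$, a *test* is a pair of words

$$v^+=\triangleright\,g_1g_1'\cdots g_{2^t}g'_{2^t},\qquad v^-=\triangleright\,g_1g_1\cdots g_{2^t}g_{2^t}$$

with the following property. Some set $X$ of at most $t$ variables contains the variables of all these symbols, and every legal assignment to $X$ gives different values to $g_i$ and $g_i'$ for some $i$.

Tests exist, as the constant functions show, and they satisfy $v^+\neq v^-$. Being a test has a polynomial-size certificate: it lists $X$ and a violated clause for each assignment that separates no pair. If the certificate also lists gate values, a polynomial-size propositional formula checks it.

**Lemma 9.** *If $I$ is unsatisfiable and the symbols are coloured with at most $2^{W^2}$ colours, then in some test $g_i$ and $g'_i$ have the same colour for all $i$.*

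*Proof.* Suppose not. For $1\le|X|\le t$, let $\Lambda(X)$ consist of the legal assignments to $X$ on which any two equally coloured symbols with variables in $X$ agree. These lists are closed under restriction. They are nonempty, since otherwise one separating pair for each legal assignment would give a test. The $2^{|\Lambda(X)|}$ Boolean functions on $\Lambda(X)$ need distinct colours, so $|\Lambda(X)|\le W^2$.

We show by induction on $c$ that $I$ is satisfiable whenever there are nonempty, restriction-closed lists of at most $c$ legal assignments for all $X$ with $1\le|X|\le t_c$. For $c=0$ there are no such lists. For $c>0$, put $s=t_{c-1}+1$ and distinguish two cases.

Suppose each variable $x$ takes a constant value $a(x)$ on $\Lambda(X_x)$ for some $X_x\ni x$ of size at most $s$. For a clause on $x,y,z$, any member of $\Lambda(X_x\cup X_y\cup X_z)$ satisfies the clause and agrees with $a$ on $x,y,z$. So $a$ satisfies $I$.

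Otherwise, some $x$ takes both values on $\Lambda(X)$ for all $X\ni x$ of size at most $s$. For $|X|\le t_{c-1}$, keep the members of $\Lambda(X\cup\{x\})$ with $x=0$ and restrict them to $X$. These lists satisfy the induction hypothesis for $c-1$. ∎

**The formulas.** There are $k$ word registers and $k'$ bit registers, where $k$ and $k'$ are powers of two. Each letter encodes, in binary fields, one of the following:

- a *write* of a symbol or $\triangleright$ to a word register, or of a bit to a bit register;
- a *query* naming a word register, a pair $(v^+,v^-)$ and a purported certificate;
- a *query* naming a bit register and a bit.

A *segment* starts just after a query and ends with the next query. The *content* of a word register is the sequence of its last at most $\ell=2^{t+1}+1$ writes in the current segment. The content of a bit register is its last write in the segment, or 0 if there is none.

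A segment ending in a word query with a valid certificate is a *yes* if the content of the named register is $v^+$, and a *no* if it is $v^-$. All other segments ending in word queries are *void*. A segment ending in a bit query is a yes if the bit equals the content, and a no otherwise.

Let $\mathit{void}$ and $\mathit{no}$ hold at a query when the next segment is of that kind. Define

$$\varphi_1=\mathsf{GF}\,\mathit{void}\vee\mathsf{FG}\,\neg\mathit{no},\qquad \varphi_2=\mathsf F\,\mathit{void}\vee\mathsf{FG}\,\neg\mathit{no}.$$

A DFA can classify segments. So $\varphi_1$ has Streett index one and $\varphi_2$ is a persistence property.

Both formulas have size $|I|^{O(1)}+O(\log kk')$. To see this, let the proposition $\mathit{qry}$ mark queries. Inside a segment, proposition $b$ of the closing query is expressed by $\neg\mathit{qry}\,\mathsf U\,(\mathit{qry}\wedge b)$. Bitwise comparison then expresses that the current letter writes to the queried register ($\mathit{mine}$), and that it writes the $h$-th item of $v^\pm$ there ($\mathit{item}^\pm_h$). Put $\chi^\pm_{\ell+1}=\mathit{qry}$ and

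$$\chi^\pm_h=\mathit{item}^\pm_h\wedge\mathsf X\big((\neg\mathit{qry}\wedge\neg\mathit{mine})\,\mathsf U\,\chi^\pm_{h+1}\big).$$

The content at the query is $v^\pm$ exactly when $\neg\mathit{qry}\,\mathsf U\,\chi_1^\pm$ holds at the start of the segment. The same formula with one item tests whether a bit register holds 1. The size bound follows because $\ell$ is constant.

**Lemma 10.** *If $I$ is satisfiable, then*

$$\mathrm{gfm}(\varphi_1)\le4^k2^{k'}+2^{O(|\varphi_1|)},\qquad \mathrm{gfm}(\varphi_2)\le4^k2^{k'}+2^{k|I|^{O(1)}}.$$

*Otherwise both numbers are at least $W^k2^{k'}$.*

*Proof of the upper bounds.* Fix a satisfying assignment. A four-state DFA, reset by $\triangleright$, evaluates symbols under this assignment and records whether the two symbols of some pair have differed. It accepts $v^+$ and rejects $v^-$ for every test.

Take one copy for each word register, store the bit registers, and reset everything after each query. This gives a deterministic safety automaton $\mathcal B$ with $4^k2^{k'}$ states and a sink. It survives every yes segment and fails on every no segment.

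For $\varphi_1$, use a waiting state from which the agent may start either $\mathcal B$ or a GFM automaton for $\mathsf{GF}\,\mathit{void}$. By Theorem 2, the latter needs only $2^{O(|\varphi_1|)}$ states. For $\varphi_2$, wait in a deterministic automaton that stores all word registers and moves to an accepting sink after a void segment. The agent may start $\mathcal B$ at any time.

Both Büchi automata recognise the required language. To see that they are GFM, wait until the chain induced by an optimal strategy enters a bottom SCC. If a void segment can occur there, the part that detects void segments accepts almost surely. If all segments there are yes, start $\mathcal B$ after a query, or at once if there are no queries. In the remaining case the formula almost surely fails, unless the accepting sink has already been reached.

*Proof of the lower bound.* Let $\mathcal A$ be good for either formula. Let $G$ be the graph of register contents that allows all writes and exactly those queries that close a yes segment. Queries lead to the initial contents $s_0$. Since tests exist, $G$ is strongly connected. Apply Lemma 8 with $g=s_0$ and with a single query as $u$, and obtain $E$.

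A *trail* is a path of $\mathcal A$ that starts in a state $q_0$ with $(s_0,q_0)\in E$, reads only writes, and uses only transitions occurring in $E$.

*Claim.* If $(s,q)\in E$ and $G$ allows the query $\kappa$ at $s$, then no trail ending in $q$ forms a no segment with $\kappa$.

Suppose that such a trail exists and starts in $q_0$. After reaching $E$, the agent repeats the following.

1. It walks randomly in $E$ until it has taken an accepting transition and is at $(s_0,q_0)$.
2. It tries to follow the trail, using the choices that produce these transitions in $E$. If it succeeds, it emits $\kappa$ with the choice assigned at $(s,q)$.
3. If an outcome deviates, the new state still belongs to some vertex of $E$. The agent continues from that vertex, writes some $v^+$ to a word register, and queries it with a valid certificate. This closes a yes segment whatever the actual contents were.

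Each round ends at a vertex of $E$ over $s_0$. Almost surely the run is accepting, has no void segment, and has infinitely many no segments. This contradicts Lemma 8 and proves the claim.

Number all registers. Let $C_j(q)$ be the set of contents of register $j$ produced by trails ending in $q$, and write $C_j(x)=C_j(q)$ for $x=(s,q)\in E$. This set contains the content of register $j$ in $s$. Along an edge $x\to x'$ of $E$ that writes to another register, $C_j(x)\subseteq C_j(x')$. Along an edge that writes $g$ to register $j$, we have $C_j(x)\cdot g\subseteq C_j(x')$, where the dot denotes the update of contents.

Let $U_j(x)$ be the set of vertices reachable from $x$ by writes to registers $1,\dots,j$. Put $n_j=W$ for word registers and $n_j=2$ for bit registers. We prove by induction on $j$ that every $U_j(x)$ involves at least $n_1\cdots n_j$ states of $\mathcal A$. The case $j=0$ is trivial.

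Call $y\in U_j(x)$ *stable* if $C_j$ is constant on $U_{j-1}(y)$. By monotonicity, every vertex of $U_j(x)$ reaches a stable one by writes to earlier registers. Let $\mathcal C$ be the set of values of $C_j$ at stable vertices. Stable vertices with different values give sets $U_{j-1}(y)$ that involve disjoint sets of states. So it suffices to prove $|\mathcal C|\ge n_j$.

For a bit register, the claim shows that $C_j(y)$ contains only the actual bit. Both bits can be written, so $|\mathcal C|\ge2$.

For a word register, suppose $|\mathcal C|\le W$. Colour each symbol $g$ by the relation

$$\{(C,C')\in\mathcal C^2: C\cdot g\subseteq C'\},$$

and take a test from Lemma 9. Starting at a stable vertex, write $v^+$ to register $j$, moving to a stable vertex after each item. This gives sets $C^0,\dots,C^\ell\in\mathcal C$ with $C^{h-1}\cdot v^+_h\subseteq C^h$. The colours agree, so also $C^{h-1}\cdot v^-_h\subseteq C^h$.

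Since $C^0$ is nonempty, $v^-\in C^\ell$. But the actual content is $v^+$, so $G$ allows the query for this test. This contradicts the claim. ∎

**Completing the proof.** Suppose a translation has running time at most $2^{|\varphi|^d}\mathrm{gfm}(\varphi)^d$ and, in part 2, output size at most $2^{|\varphi|^d}\mathrm{gfm}(\varphi)$.

For part 1, use $\varphi_1$ with $W=4^{d+1}$ and $k'=1$. For part 2, use $\varphi_2$ with $W=16$ and a sufficiently large $k'=k|I|^{O(1)}$. The formula size depends only logarithmically on $k$. We can therefore choose $k$ polynomial in $|I|$ so that $|\varphi|^d+2d<k$, and so that satisfiable instances have $\mathrm{gfm}(\varphi)\le2\cdot4^k2^{k'}$.

In part 1, the translation halts in fewer than $W^k$ steps on satisfiable instances. On unsatisfiable instances it cannot, because its output has at least $W^k$ states.

In part 2, on satisfiable instances it halts within a known exponential time bound and outputs fewer than $16^k2^{k'}$ states. On unsatisfiable instances no good automaton is that small.

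In both cases, running the translation with a clock decides Succinct 3SAT in exponential time, so $\mathrm{EXP}=\mathrm{NEXP}$. ∎
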